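\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\QS}{\mathrm{QSTAB}}

\title{\Large\bfseries On Kernel Ideal Orientations of Perfect Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\numberwithin{equation}{section}
\maketitle

\begin{abstract}
The fractional kernel polytope of a digraph is cut out by nonnegativity,
clique, and domination inequalities. The digraph is kernel ideal if this
polytope is integral on all induced subdigraphs, and kernel Mengerian if
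the inequalities are totally dual integral on all of them. Rothblum's
theorem on stable marriages says that clique-acyclic orientations of line
graphs of bipartite graphs are kernel ideal. We ask how far the mechanism
behind it extends among perfect graphs. Call a connected induced bipartite
subgraph with more edges than vertices a bicycle. We show that a perfect
graph has no bicycle exactly when the fractional kernels of all its
clique-acyclic orientations satisfy complementary slackness. For these
graphs, a clique-acyclic orientation is kernel ideal if and only if it
avoids one type of obstruction, and a kernel ideal one is kernel Mengerian
if and only if certain principal submatrices of $I+A$, where $A$ is the
adjacency matrix, have saturated row lattices. The proofs use a single
bilinear inequality and no decomposition theorem. They also cover line
multigraphs and quasi-line graphs, perfect or not.
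\end{abstract}

\section{Introduction}

An independent set $K$ of a digraph $D$ is a \emph{kernel} if each vertex
not in $K$ has an out-neighbor in $K$. Incidence vectors of kernels satisfy
a natural system $\sigma(D)$ of nonnegativity, clique, and domination
inequalities. If $\sigma(D')$ describes their convex hull for all induced
subdigraphs $D'$, then $D$ is \emph{kernel ideal}. If all these systems are
totally dual integral, then $D$ is \emph{kernel Mengerian}. Chen, Chen and
Zang \cite[Problems~1.4 and~1.5]{CCZ} raised the problem of characterizing
the two properties, and Xiao \cite{Xiao1,Xiao2} solved it for clique-acyclic
orientations of line multigraphs.

A natural setting for the problem is the class of perfect graphs, since all
their clique-acyclic orientations have kernels \cite{BG}. A \emph{bicycle}
in a graph is a connected induced bipartite subgraph with more edges than
vertices. Claw-free, chordal, and circular-arc graphs have no bicycle. By
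our main result, Theorem~\ref{thm:main}, a clique-acyclic orientation of a
perfect graph without bicycles satisfies
\[
 \text{kernel ideal}\quad\Longleftrightarrow\quad
 \text{no two-kernel obstruction}.
\]
The obstruction consists of two independent sets that dominate each other
and are tied together, and of a vertex that one of them fails to dominate
while the other dominates it at least twice. With kernel perfectness added
on the right, the equivalence holds for a larger class of digraphs that we
call \emph{monotone}, which includes all orientations of line multigraphs.

The exclusion of bicycles is exact in the following sense
(Theorem~\ref{thm:range}). It is necessary for all clique-acyclic
orientations of a perfect graph to be kernel ideal, and it is equivalent to
complementary slackness of their fractional kernels. It follows that if any
perfect graph has a clique-acyclic orientation that is not kernel ideal,
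then it has one with a two-kernel obstruction. On the dual side,
Theorem~\ref{thm:dual} shows that a kernel ideal monotone digraph can fail
to be kernel Mengerian only through an unsaturated row lattice. As an
application, every clique-acyclic orientation of a perfect circular-arc
graph is kernel Mengerian.

These results fall short of a full solution in two respects. They do not
classify the individual orientations of graphs that contain bicycles. Also,
we do not know whether the lattice condition of Theorem~\ref{thm:dual} can
ever fail, so the equivalence of kernel ideal and kernel Mengerian is not
proved for the whole class.

For line graphs of bipartite graphs, integrality is due to Rothblum
\cite{Roth} and total dual integrality to Kir\'aly and Pap \cite{KP}. Chen
\textit{et al.} \cite{CDHZ} dealt with preference systems on nonbipartite
graphs. The paper \cite{CCZ} treats the system with edge inequalities in
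place of clique inequalities, and thereby settles the triangle-free case of
our problem. Finding a kernel in a clique-acyclic orientation of a perfect
graph is PPAD-hard \cite{Csaji}, although it is polynomial for claw-free
perfect, chordal, and circular-arc graphs \cite{PIM}.

Two ideas are borrowed. Complementary slackness for fractional stable
matchings goes back to \cite{RRV,AR}, and Xiao \cite{Xiao1} derived it from
a quadratic identity on the stars of the root graph. We replace the stars
by an edge count between two independent sets, which needs no root graph.
Treating a zero coordinate as one additional cut also comes from
\cite{Xiao1}, where a vertex has at most two independent out-neighbors. We
remove that restriction.

Section~\ref{sec:prelim} collects the background and introduces monotone
digraphs. The results are stated in Section~\ref{sec:results} and proved in
Section~\ref{sec:proofs}.

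\section{Preliminaries}\label{sec:prelim}

Graphs and digraphs are finite and loopless. A digraph may contain a
\emph{digon}, that is, two opposite arcs, and repeated arcs are counted
once. An \emph{orientation} of a simple graph gives each edge exactly one
direction. A \emph{hole} is an induced cycle of length at least four. We
write $\chi_U$ for the incidence vector of $U$, and $x(U)=\chi_U^Tx$.

A system $Cx\le b$ is \emph{totally dual integral} (TDI) if the dual of
$\max\{w^Tx:Cx\le b\}$ has an integral optimal solution whenever $w$ is
integral and the maximum is finite. If $b$ is integral, such a system
defines an integral polyhedron \cite{EG}. A lattice $L\subseteq\Z^n$ is
\emph{saturated} if $L=\operatorname{span}_{\R}(L)\cap\Z^n$.

\subsection{Kernels and their polyhedral description}

Let $D$ have vertex set $V$ and underlying simple graph $G$. Cliques and
independent sets are those of $G$. Let $N^+(v)$ be the set of out-neighbors
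of $v$, and let $N^+[v]=N^+(v)\cup\{v\}$. The \emph{domination matrix}
$M=M(D)$ has rows $\chi_{N^+[v]}$, so it is the identity plus the adjacency
matrix. The system under study is
\begin{equation}\label{eq:sigma}
 \sigma(D):\qquad x\ge0,\qquad
 x(Q)\le1\ \text{ for all cliques }Q,\qquad Mx\ge\one .
\end{equation}
Its solution set is the \emph{fractional kernel polytope} $FK(D)$, and the
first two groups of inequalities alone define $\QS(G)$. The integral points
of $FK(D)$ are the incidence vectors of kernels.

\begin{definition}
A digraph $D$ is \emph{kernel perfect}, \emph{kernel ideal}, or
\emph{kernel Mengerian} if, respectively, $D'$ has a kernel, all vertices
of $FK(D')$ are integral, or $\sigma(D')$ is TDI, for each induced
subdigraph $D'$ of $D$.
\end{definition}

By \cite{EG}, kernel Mengerian implies kernel ideal.

\subsection{Perfect graphs and clique-acyclicity}

An arc is \emph{one-way} if it lies in no digon. A digraph is
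\emph{clique-acyclic} if no clique contains a directed cycle of one-way
arcs. For an orientation of a simple graph, this just excludes directed
triangles. In a clique-acyclic digraph,
\begin{equation}\label{eq:source}
 \text{every nonempty clique $Q$ contains a vertex $s$ with }
 Q\subseteq N^+[s].
\end{equation}
Indeed, one can take a vertex that no one-way arc of $D[Q]$ enters.

We use three known theorems.

\begin{theorem}[Aharoni and Holzman \cite{AH}]\label{thm:AH}
The polytope $FK(D)$ of a clique-acyclic digraph $D$ is nonempty.
\end{theorem}

\begin{theorem}[Boros and Gurvich \cite{BG}]\label{thm:BG}
A clique-acyclic digraph whose underlying graph is perfect is kernel
perfect.
\end{theorem}

\begin{theorem}[Fulkerson, Lov\'asz, Chv\'atal; see
{\cite[Chapter~65]{Schr}}]\label{thm:perfect}
If $G$ is perfect, then the system defining $\QS(G)$ is TDI, and the
vertices of $\QS(G)$ are the incidence vectors of the independent sets.
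\end{theorem}

\subsection{Bicycles and monotone digraphs}

\begin{definition}
A digraph $D$ is \emph{monotone} if
\begin{equation}\label{eq:mono}
 x^TMy+y^TMx\le x(V)+y(V)\qquad\text{for all }x,y\in\QS(G).
\end{equation}
\end{definition}

Extending vectors by zeros shows that induced subdigraphs of a monotone
digraph are monotone. For independent sets $S,S'$, let $a(S,S')$ be the
number of arcs of $D[S\triangle S']$. A vertex of $S\cap S'$ has no
neighbor in $S\cup S'$. Hence, at $x=\chi_S$ and $y=\chi_{S'}$, the left
side of \eqref{eq:mono} equals $2|S\cap S'|+a(S,S')$, and the inequality
becomes
\begin{equation}\label{eq:count}
 a(S,S')\le|S\triangle S'| .
\end{equation}

A graph is \emph{quasi-line} if the neighborhood of each vertex is a union
of two cliques. An \emph{orientation of the line multigraph} of a loopless
multigraph $H$ is a digraph on $E(H)$ obtained by placing one arc between
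two distinct edges for each end that they share.

\begin{lemma}\label{lem:classes}
\begin{enumerate}[label=(\alph*)]
\item If $G$ is perfect, then $D$ is monotone if and only if no bipartite
induced subdigraph has more arcs than vertices. In particular, an
orientation of a perfect graph $G$ is monotone if and only if $G$ has no
bicycle.
\item Orientations of line multigraphs are monotone.
\item Orientations of quasi-line graphs are monotone.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both sides of \eqref{eq:mono} are affine in $x$ for fixed $y$, and in
$y$ for fixed $x$. So it suffices to test pairs of vertices of $\QS(G)$. By
Theorem~\ref{thm:perfect}, these tests are the inequalities
\eqref{eq:count}. The sets $S\triangle S'$ are exactly the vertex sets of
bipartite induced subgraphs. The last statement follows by passing to a
connected component.

(b) Let $N$ be the vertex--edge incidence matrix of $H$. Entrywise,
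$M+M^T\le N^TN$. Stars of $H$ are cliques of $D$, so the entries of $Nx$
and $Ny$ lie in $[0,1]$. Using $\alpha\beta\le(\alpha+\beta)/2$ on $[0,1]$,
we obtain
\[
 x^T(M+M^T)y\le(Nx)^T(Ny)\le\tfrac12\one^T(Nx+Ny)=x(V)+y(V).
\]

(c) The $v$th entry of $(M+M^T)y$ is $2y_v$ plus the weight of the
neighborhood of $v$. Two clique inequalities bound it by $2$. So the left
side of \eqref{eq:mono} is at most $2x(V)$ and, by symmetry, at most
$2y(V)$.
\end{proof}

\section{Kernel ideal and kernel Mengerian orientations}\label{sec:results}

\subsection{Two-kernel obstructions and the characterization}

\begin{definition}[Two-kernel obstruction]\label{def:obs}
A \emph{two-kernel obstruction} in $D$ consists of pairwise disjoint sets
$A,B,T,\{z\}\subseteq V$, with $A$ and $B$ independent, such that:
\begin{enumerate}[label=(\alph*)]
\item each vertex of $A$ has an out-neighbor in $B$, and each vertex of $B$
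has an out-neighbor in $A$;
\item each $t\in T$ has exactly one out-neighbor $a_t$ in $A$ and exactly
one out-neighbor $b_t$ in $B$;
\item the graph $\Gamma$ obtained from $G[A\cup B]$ by adding the edges
$a_tb_t$, $t\in T$, is connected;
\item $z$ has no out-neighbor in $A$ and at least two out-neighbors in $B$.
\end{enumerate}
All other arcs incident with $T\cup\{z\}$ are unrestricted.
\end{definition}

Condition (a) says that $A$ and $B$ are both kernels of $D[A\cup B]$. If
$D$ is monotone, then (a) and \eqref{eq:count} force every out-degree in
$D[A\cup B]$ to equal one. Each component is then an even directed cycle or
a digon, with trees directed toward it. In a line multigraph there are no
trees and $z$ has exactly two out-neighbors in $B$, so the configuration is
an even-cycle obstruction in the sense of \cite{Xiao1}.

\begin{theorem}\label{thm:main}
A clique-acyclic monotone digraph is kernel ideal if and only if it is
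kernel perfect and has no two-kernel obstruction. In particular, a
clique-acyclic orientation of a perfect graph without bicycles is kernel
ideal if and only if it has no two-kernel obstruction.
\end{theorem}

The next theorem concerns arbitrary perfect graphs. It shows that bicycles
mark the exact limit of complementary slackness.

\begin{theorem}\label{thm:range}
For a perfect graph $G$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $G$ has no bicycle;
\item every clique-acyclic orientation $D$ of $G$ satisfies
\[
 FK(D)=\{x:\ x\ge0,\ Mx\ge\one,\ x^T(Mx-\one)=0\}.
\]
\end{enumerate}
Moreover, all clique-acyclic orientations of $G$ are kernel ideal if and
only if none of them has a two-kernel obstruction, and in that case
\textup{(i)} holds.
\end{theorem}

Call a digraph \emph{kernel-covered} if each of its vertices belongs to
some kernel.

\begin{theorem}\label{thm:dual}
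Let $D$ be clique-acyclic and kernel ideal.
\begin{enumerate}[label=(\alph*)]
\item $D$ is kernel Mengerian if and only if $\sigma(D')$ is TDI for every
kernel-covered induced subdigraph $D'$.
\item If $D$ is monotone, then it is kernel Mengerian if and only if the
rows of $M(D')$ generate a saturated lattice for every kernel-covered
induced subdigraph $D'$.
\end{enumerate}
\end{theorem}

For line multigraphs, the condition in (b) holds by the prefix equations of
\cite{Xiao1}. We verify it for a second class. A hole is \emph{dominating}
if each vertex outside it has a neighbor on it.

\begin{corollary}\label{cor:holes}
Let $G$ be a perfect graph with no bicycle in which every hole is
dominating. For a clique-acyclic orientation of $G$, being kernel ideal,
being kernel Mengerian, and having no two-kernel obstruction are
equivalent. Every clique-acyclic orientation of a perfect circular-arc
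graph has these properties.
\end{corollary}

\paragraph{Limits of the characterization.}
Theorem~\ref{thm:main} fails without monotonicity. Within the monotone
class, obstructions can make optimization over kernels intractable.

\begin{proposition}\label{prop:gear}
Some orientation of a bipartite graph has no two-kernel obstruction and is
not kernel ideal.
\end{proposition}

\begin{proof}
Take eight vertices with the arcs
\[
 b\to y_i\to p\to c\to u_i\to q\to b\qquad(i=1,2).
\]
Only $b$ and $c$ have two out-neighbors, and deleting either of them leaves
an acyclic digraph. Conditions (a) and (d) of Definition~\ref{def:obs} are
therefore incompatible.

A vertex $v$ with a single out-neighbor $v'$ satisfies $x_v+x_{v'}=1$ on
$FK(D)$. Thus $x_{u_i}=1-x_q=x_b$ and $x_{y_i}=1-x_p=x_c$. The remaining
inequalities reduce to
\[
 x_b+2x_c\ge1,\qquad 2x_b+x_c\ge1,\qquad x_b+x_c\le1 .
\]
This triangle has the vertex $x_b=x_c=1/3$.
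\end{proof}

\begin{proposition}\label{prop:hard}
Finding a kernel of minimum weight is NP-hard for clique-acyclic
orientations of perfect graphs without bicycles.
\end{proposition}

\begin{proof}
We reduce from vertex cover in a graph $F$. For each $i\in V(F)$ take a
directed cycle $t_i\to u_i\to p_i\to q_i\to t_i$. Take a transitive
tournament on further vertices $z_e$, $e\in E(F)$, and add
$t_i\to z_e\to u_i$ whenever $i\in e$. A triangle not inside the tournament
has some $t_i$ as its source or some $u_i$ as its sink, so no triangle is
directed.

Once all $p_i,q_i$ are deleted, the vertices $t_i,u_i$ are simplicial and
the graph is chordal. So the underlying graph arises from a chordal graph
by gluing four-cycles along edges. It is perfect, and these four-cycles are
its only holes. A bipartite induced subgraph containing the $i$th cycle
contains no $z_e$ with $i\in e$, so that cycle is one of its components.
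Hence there is no bicycle.

If a kernel contained $z_e$ with $i\in e$, it would omit $t_i$ and $u_i$
and contain $p_i$. It would then omit $q_i$ and leave it undominated. So
every kernel avoids the tournament and meets the $i$th cycle in
$\{u_i,q_i\}$ or $\{t_i,p_i\}$. Such a choice dominates all the $z_e$
exactly when the indices of the first type form a vertex cover. Put weight
one on the vertices $u_i$ and zero elsewhere.
\end{proof}

\section{Proof of the characterization}\label{sec:proofs}

A fractional vertex of $FK(D)$ is either strictly positive or has a zero
coordinate. Monotonicity excludes the first possibility. In a minimal
counterexample the second produces an obstruction, and this step is valid
for all digraphs. The dual argument splits in the same way.

\subsection{Complementary slackness}

\begin{lemma}\label{lem:compl}
Let $D$ be monotone and let $x,y\in FK(D)$. If $x_v>0$, then
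$y(N^+[v])=1$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:mono} can be written as
\[
 x^T(My-\one)+y^T(Mx-\one)\le0 .
\]
All four vectors in this expression are nonnegative, so each product
$x_v(My-\one)_v$ is zero.
\end{proof}

\subsection{Strictly positive points}

\begin{lemma}\label{lem:positive}
Let $D$ be clique-acyclic and monotone, and let $x\in FK(D)$ be strictly
positive. Then
\begin{equation}\label{eq:affine}
 FK(D)=\{y:\ y\ge0,\ My=\one\},
\end{equation}
and every clique $Q$ with $x(Q)=1$ equals $N^+[s]$ for some $s$. If $x$ is
a vertex of $FK(D)$ and $D$ has a kernel, then $x$ is integral.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:compl} gives $My=\one$ for all $y\in FK(D)$. Conversely, by
\eqref{eq:source}, the conditions $y\ge0$ and $My=\one$ imply every clique
inequality. This proves \eqref{eq:affine}.

Suppose $x(Q)=1$, and take $s$ as in \eqref{eq:source}. Then
$Q\subseteq N^+[s]$ and both sets have weight one. Since $x$ is strictly
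positive, they coincide.

By \eqref{eq:affine}, $x$ lies in the relative interior of $FK(D)$. If $x$
is a vertex, the polytope is therefore the single point $x$. It contains
the incidence vector of any kernel, which must then equal $x$.
\end{proof}

\subsection{Zero coordinates and the obstruction}

The two lemmas of this subsection hold for arbitrary digraphs.

\begin{lemma}\label{lem:necessary}
A digraph with a two-kernel obstruction is not kernel ideal.
\end{lemma}

\begin{proof}
Let $D'=D[A\cup B\cup T\cup\{z\}]$ and $m=|N^+(z)\cap B|\ge2$. Put
\[
 x=\Bigl(1-\frac1m\Bigr)\chi_A+\frac1m\chi_B .
\]
Both $\chi_A$ and $\chi_B$ satisfy all rows of $\sigma(D')$ other than the
domination row of $z$, and $x$ satisfies that row with equality. Hence
$x\in FK(D')$.

Let $y$ satisfy with equality all rows that are tight at $x$. Then $y$
vanishes on $T\cup\{z\}$. The edge inequalities in $G[A\cup B]$ and the
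domination rows of $T$ give $y_a+y_b=1$ for each edge $ab$ of $\Gamma$.
The graph $\Gamma$ is connected and has bipartition $(A,B)$, so
$y=(1-\theta)\chi_A+\theta\chi_B$ for some $\theta$. The row of $z$ gives
$m\theta=1$. Thus $y=x$, and $x$ is a fractional vertex.
\end{proof}

For any $z\in V$, deleting column $z$ from $\sigma(D)$ leaves $\sigma(D-z)$
and one further row, apart from repeated and trivial rows. So the face
$x_z=0$ of $FK(D)$ may be identified with
\begin{equation}\label{eq:face}
 FK(D-z)\cap\{x:\ x(N^+(z))\ge1\}.
\end{equation}

\begin{lemma}\label{lem:extract}
Suppose that $FK(D-z)$ is integral and that $FK(D)$ has a fractional vertex
$x$ with $x_z=0$. Then $D$ has a two-kernel obstruction.
\end{lemma}

\begin{proof}
Let $R=FK(D-z)$ and $c=\chi_{N^+(z)}$. Regard $x$ as a vertex of
\eqref{eq:face}, and let $F$ be the smallest face of $R$ containing it.
Since $R$ is integral, $\dim F\ge1$. We have $c^Tx=1$, and no nonzero
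direction of $F$ is orthogonal to $c$. Otherwise $x$ could be moved both
ways inside \eqref{eq:face}. Thus $F$ is an edge of $R$, and its ends are
incidence vectors of kernels $K,K'$ of $D-z$ with
\[
 |N^+(z)\cap K|<1<|N^+(z)\cap K'| .
\]

Put $A=K\setminus K'$ and $B=K'\setminus K$. Condition (d) of
Definition~\ref{def:obs} follows from the last display. A vertex of $A$ has
an out-neighbor in $K'$, which cannot belong to the independent set $K$.
Together with the symmetric statement, this gives (a).

Let $T$ consist of the vertices of $D-z$ outside $K\cup K'$ that have
exactly one out-neighbor in $K$ and exactly one in $K'$, these two being
distinct. The first then lies in $A$ and the second in $B$, so (b) holds.

To prove (c), let $W$ be the vertex set of a component of $\Gamma$, and put
$d=\chi_{B\cap W}-\chi_{A\cap W}$. We claim that every row of $\sigma(D-z)$
that is tight on $F$ is orthogonal to $d$. This is clear for nonnegativity
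rows. Any other such row has a support $U$, a clique or a closed
out-neighborhood, that meets $K$ in a single vertex $a$ and $K'$ in a
single vertex $b$. If $a=b$, then $U$ misses $A\cup B$. Otherwise $a\in A$
and $b\in B$, and $ab$ is an edge of $\Gamma$. Indeed, $a$ and $b$ are
adjacent if $U$ is a clique or if $U=N^+[v]$ with $v\in\{a,b\}$. In the
remaining case $U=N^+[v]$ with $v\in T$. So $W$ contains both or neither of
$a,b$, and $d(U)=0$.

By the claim, $d$ is a multiple of the direction $\chi_B-\chi_A$ of $F$.
Hence $W=A\cup B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be clique-acyclic and monotone. If $D$ is kernel ideal, it is
kernel perfect by Theorem~\ref{thm:AH}, and it has no two-kernel
obstruction by Lemma~\ref{lem:necessary}.

Now let $D$ be kernel perfect but not kernel ideal. Take a smallest induced
subdigraph $D'$ for which $FK(D')$ has a fractional vertex $x$. Since $D'$
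is monotone and has a kernel, Lemma~\ref{lem:positive} shows that $x_z=0$
for some $z$. By minimality $FK(D'-z)$ is integral, so
Lemma~\ref{lem:extract} yields a two-kernel obstruction in $D'$, and hence
in $D$.

The statement on perfect graphs follows from Lemma~\ref{lem:classes}(a) and
Theorem~\ref{thm:BG}.
\end{proof}

\subsection{Orienting a bicycle}

\begin{lemma}\label{lem:bicycle}
Every graph $G$ with a bicycle has a clique-acyclic orientation $D$ that
has a two-kernel obstruction and a point $x\in FK(D)$ with
$x^T(Mx-\one)>0$.
\end{lemma}

\begin{proof}
Let $X$ be a bicycle. Start from a shortest cycle of $X$ and add the other
vertices of $X$ one at a time, keeping the induced subgraph connected. As
$X$ has more edges than vertices, some added vertex has at least two
earlier neighbors. Let $z$ be the first such vertex, and let $W$ be the set
of vertices present before it.

Orient the initial cycle cyclically. Direct each later vertex of
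$W\cup\{z\}$ toward all its earlier neighbors. Every vertex of $W$ now has
exactly one out-neighbor, and it lies in $W$. Since $G[W]$ is connected and
$X$ is bipartite, the $m\ge2$ neighbors of $z$ in $W$ lie in one color
class $B$ of $G[W]$. With $A=W\setminus B$ and $T=\varnothing$ we obtain a
two-kernel obstruction. Both $A\cup\{z\}$ and $B$ are kernels of the
digraph on $W\cup\{z\}$.

Add the remaining vertices of $G$ in any order, again directing each toward
its earlier neighbors. This creates no directed triangle and changes no
earlier out-neighborhood. A kernel extends at each step: include the new
vertex exactly when it has no neighbor in the current kernel. Let $x$ be
the average of the incidence vectors of the extensions of $A\cup\{z\}$ and
$B$. Then $x_z=1/2$ and $x(N^+[z])=(m+1)/2>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Assume (i), and let $D$ be a clique-acyclic orientation of $G$. It is
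monotone by Lemma~\ref{lem:classes}(a). Lemma~\ref{lem:compl} with $y=x$
gives $x^T(Mx-\one)=0$ on $FK(D)$. For the reverse inclusion, let $x$
belong to the right-hand set in (ii), and let $Q$ be a clique with
$x(Q)>0$. Apply \eqref{eq:source} to $\{v\in Q:x_v>0\}$. This gives $s$
with $x_s>0$ and $x(Q)\le x(N^+[s])=1$. So $x\in FK(D)$, and (ii) holds.
Lemma~\ref{lem:bicycle} shows that (ii) implies (i).

If all clique-acyclic orientations are kernel ideal, none has a two-kernel
obstruction, by Lemma~\ref{lem:necessary}. If none has one, then $G$ has no
bicycle by Lemma~\ref{lem:bicycle}, and Theorem~\ref{thm:main} makes all of
them kernel ideal.
\end{proof}

\subsection{Total dual integrality}

The first lemma adds one covering row to a TDI system. It places no upper
bound on the values of that row.

\begin{lemma}[One covering row]\label{lem:onerow}
Let $Cx\le b$ be a TDI system with integral data that defines a polytope
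$R$. Let $c$ be integral with $c^Tx\ge0$ on $R$. If
$R'=R\cap\{c^Tx\ge1\}$ is nonempty and integral, then the system $Cx\le b$,
$c^Tx\ge1$ is TDI.
\end{lemma}

\begin{proof}
Let $w$ be integral, and let $\alpha\ge\beta$ be the maxima of $w^Tx$ on
$R$ and on $R'$. Both are integers. If $\alpha=\beta$, the new row is not
needed. Otherwise put $\lambda=\alpha-\beta$, and take a vertex $u$ of $R$
with $w^Tu=\alpha$. It is integral and lies outside $R'$, so $c^Tu=0$.

We claim that the maximum of $(w+\lambda c)^Tx$ on $R$ is $\alpha$. This
value is attained at $u$, and no vertex with $c^Tx=0$ exceeds it. If a
vertex $v$ has $c^Tv=m\ge1$, then $((m-1)u+v)/m\in R'$. Therefore
$(m-1)\alpha+w^Tv\le m\beta$, which says $w^Tv+\lambda m\le\alpha$.

Take an integral optimal dual solution for $w+\lambda c$ on $R$, and put
multiplier $\lambda$ on $-c^Tx\le-1$. This is an integral dual solution for
$w$, of value $\alpha-\lambda=\beta$.
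\end{proof}

The following criterion appears in \cite{Xiao1}. We include a short proof.

\begin{lemma}\label{lem:slack}
Let $Cx\le b$ have integral data and define a nonempty integral polytope
$P$. Assume that each row has slack at most one on $P$. Then the system is
TDI if and only if the rows tight throughout $P$ generate a saturated
lattice $L$.
\end{lemma}

\begin{proof}
The real span of $L$ consists of the objectives that are constant on $P$.
An optimal dual solution for such an objective uses only rows tight
throughout $P$. So TDI implies that $L$ is saturated.

Conversely, let $L$ be saturated. If $g$ is a row tight throughout $P$,
duality expresses $-kg$ as a nonnegative integer combination of such rows
for some integer $k\ge1$. Adding $(k-1)g$ does the same for $-g$. Thus
every integral objective constant on $P$ has an integral optimal dual
solution.

For general integral $w$, put $\delta_w(v)=\max_Pw^Tx-w^Tv$, and use
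induction on the sum of $\delta_w(v)$ over the vertices $v$ of $P$. If this
sum is positive, the optimal face is proper. Some row $r$ is then tight on
that face but not on $P$. Its slack is zero at optimal vertices and at most
$1\le\delta_w(v)$ at the others. Hence the optimal vertices remain optimal
for $w-r$, and $\delta_{w-r}$ is $\delta_w$ minus the slack of $r$. Apply
induction to $w-r$ and increase the multiplier of $r$ by one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
(a) Necessity is immediate. For sufficiency, we show by induction on the
number of vertices that $\sigma(D')$ is TDI for every induced subdigraph
$D'$. We may assume that some vertex $z$ lies in no kernel of $D'$. The
polytope $FK(D')$ is nonempty and integral, so $x_z=0$ throughout it. By
\eqref{eq:face}, induction, and Lemma~\ref{lem:onerow}, the system obtained
from $\sigma(D')$ by deleting column $z$ is TDI.

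We restore that column as in \cite[Lemma~3.3]{CDHZ}. By duality, some
nonnegative integer combination of the rows of $\sigma(D')$ reads
$kx_z\le0$ with $k\ge1$. Adding $k-1$ copies of $-x_z\le0$ gives $x_z\le0$.
So the coefficient of $x_z$ in an integral dual solution can be changed by
any integer, without changing the other coefficients or the dual value.
Hence $\sigma(D')$ is TDI.

(b) Let $D'$ be kernel-covered. The average of the incidence vectors of its
kernels is strictly positive, so Lemma~\ref{lem:positive} applies. Every
domination row is tight throughout $FK(D')$, and no nonnegativity row is.
Each clique tight throughout $FK(D')$ is a closed out-neighborhood. Thus
the lattice in Lemma~\ref{lem:slack} is the row lattice of $M(D')$. Clique
and nonnegativity rows have slack at most one, and domination rows have
slack zero. Lemma~\ref{lem:slack} and part (a) complete the proof.
\end{proof}

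\subsection{Dominating holes and circular-arc graphs}

\begin{proof}[Proof of Corollary~\ref{cor:holes}]
For the first assertion, by Theorem~\ref{thm:main} it suffices to check the
lattice condition of Theorem~\ref{thm:dual}(b). The hypotheses on $G$ pass
to induced subgraphs. So let $D$ be a kernel-covered clique-acyclic
orientation of $G$, with $V\ne\varnothing$.

Let $x$ be the average of the incidence vectors of all kernels, and let
$\Phi$ be the smallest face of $\QS(G)$ containing $x$. Write $\mathcal S$
for the family of independent sets that give the vertices of $\Phi$. This
family contains every kernel, and $x=\sum_{S\in\mathcal S}\lambda_S\chi_S$
is a convex combination with all $\lambda_S>0$. Since $Mx=\one$, equality
holds in \eqref{eq:mono} for the pair $(x,x)$. Hence equality holds in
\eqref{eq:count} for all $S,S'\in\mathcal S$.

If $S\ne S'$, the nonempty bipartite graph $G[S\triangle S']$ thus has as
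many edges as vertices, and it contains a hole. In particular, neither set
is empty. A vertex of $S\cap S'$ would have no neighbor on this hole, so
$S$ and $S'$ are disjoint. As the kernels cover $V$, every member of
$\mathcal S$ is a kernel. Therefore $My=\one$ for all $y\in\Phi$.

Let $w$ be an integral vector in the real row space of $M$. It is constant
on $\Phi$. Let $h$ be the sum of the incidence vectors of the cliques tight
at $x$. Since $x$ is strictly positive, $\Phi$ is the set of maximizers of
$h$ on $\QS(G)$. For a large integer $k$, it is also the set of maximizers
of $w+kh$. By Theorem~\ref{thm:perfect}, $w+kh$ is an integer combination
of cliques tight at $x$, and hence so is $w$. These cliques are rows of $M$
by Lemma~\ref{lem:positive}. The row lattice is therefore saturated.

Now let $G$ be a perfect circular-arc graph, represented by closed arcs
$I_v$ of a circle. Interval graphs have no holes, so the arcs of a hole $H$
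cover the circle. For $v\notin H$, the connected set $I_v$ is covered by
the arcs of $H$ that it meets. Consequently,
\begin{equation}\label{eq:connected}
 \text{the neighbors of $v$ on $H$ induce a nonempty connected subgraph
 of $H$.}
\end{equation}
In particular, $H$ is dominating.

Let $X$ be a bipartite induced subgraph containing $H$. By
\eqref{eq:connected}, a vertex $\ell\in X\setminus H$ has exactly one
neighbor $\ell'$ on $H$, and then $I_\ell\subseteq I_{\ell'}$. So every
other neighbor of $\ell$ in $G$ is adjacent to $\ell'$, and $\ell$ has
degree one in $X$. Thus $H$ is the only cycle of $X$, and $G$ has no
bicycle.

Finally, suppose a clique-acyclic orientation of $G$ has a two-kernel
obstruction. By (a), $D[A\cup B]$ contains a directed cycle. By the
preceding paragraph, it consists of a directed hole $H$ and pendant
vertices $\ell$ with $\ell\to\ell'$. Let $u\in B$ be an out-neighbor of
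$z$, and let $u^+\in A$ be the out-neighbor of $u$ in $A\cup B$. The arc
$z\to u^+$ is excluded by (d), and $u^+\to z$ would close a directed
triangle. So $z$ is not adjacent to $u^+$. It follows that $u$ is not
pendant.

Hence $z$ has two neighbors $u_1,u_2$ on $H$ and is adjacent to neither of
their successors. The vertices $u_1,u_2$ lie in different components of
$H-\{u_1^+,u_2^+\}$, contrary to \eqref{eq:connected}.
\end{proof}

\end{document}
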